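# Recovery of Besov functions from noisy samples: sharp rates at all noise and confidence levels, for fixed and sequential designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** DeVore, Nowak, Parhi, Petrova and Siegel determined the minimax $L_q$ risk over the unit ball of $B^s_\tau(L_p)$, uniformly in the noise level, for fixed sample points and $q<p+2sp/d$. We determine the minimax error for all $q\ge1$, uniformly in the noise level and the confidence level, for both fixed and sequentially chosen points. For $q>p+2sp/d$, sequential sampling removes the classical logarithmic factor. On the line $q=p+2sp/d<\infty$, it removes this factor if $\tau<p$, while an iterated logarithm is necessary and sufficient in its place if $\tau\ge p$.

## 1. Introduction

### 1.1 Setting

Let $\Omega=[0,1]^d$, $0<p,\tau\le\infty$, $s>d/p$ and $1\le q\le\infty$. Let $\mathcal B$ be the unit ball of $B^s_\tau(L_p(\Omega))$ for the quasi-norm
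$$\|f\|_p+\big\|(2^{ks}\omega(f,2^{-k})_p)_{k\ge0}\big\|_{\ell_\tau},$$
where $\omega$ is the modulus of smoothness of order $\lfloor s\rfloor+1$. Functions in $\mathcal B$ are continuous and uniformly bounded.

A *method* makes at most $m$ queries
$$y_i=f(x_i)+\sigma\xi_i,\qquad \xi_i\ \text{i.i.d. }N(0,1),$$
and returns $\hat f\in L_q$. The noise level $\sigma\ge0$ is known. Points may be repeated, and an independent random seed may be used. The design is *fixed* if the points do not depend on the responses. It is *sequential* if $x_i$ may depend on $y_1,\dots,y_{i-1}$. For $\bullet\in\{\mathrm{fix},\mathrm{seq}\}$ put
$$R^\bullet=\inf_{\text{methods of type }\bullet}\ \sup_{f\in\mathcal B}\mathbb E_f\|f-\hat f\|_q .$$

We write
$$\varepsilon=\frac{\sigma}{\sqrt m},\qquad L=e+\log\frac1\varepsilon\quad(0<\varepsilon\le1),\qquad \Delta_m=m^{-s/d+(1/p-1/q)_+},$$
$$s_v=s-\frac dp+\frac dv,\qquad \alpha=\frac{2s}{2s+d},\qquad \theta=\min\Big\{1,\frac{s_q}{s_2}\Big\},\qquad \kappa=\frac{2s+d}{q}-\frac dp .$$
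The number $\theta-\alpha$ has the sign of $\kappa$. If $q\le2$, then $\kappa>0$. If $\kappa\le0$ and $p<\infty$, then $q>p+2$.

Constants $c,C>0$ may depend on $s,p,\tau,q,d$ and on the polynomial order $r$ used below. They never depend on $m$, $\sigma$, $f$ or the confidence parameter $u$.

### 1.2 Previous results

**Rates uniform in the noise level.** For $\sigma=0$ the optimal error is of order $\Delta_m$ [2]. DeVore, Nowak, Parhi, Petrova and Siegel [1] proved, for deterministic fixed designs, that
$$R^{\rm fix}\asymp\Delta_m+\min\{1,\varepsilon^\alpha\}\qquad\text{if }\kappa>0 .$$
They also obtained the tail bound
$$\mathbb P\big(\|f-\hat f\|_q\ge C(\Delta_m+t\varepsilon^\alpha)\big)\le Ce^{-ct^{a}},\qquad 0<a<2-\frac{d(q-p)_+}{sp}.\tag{1}$$
For $\kappa\le0$ they announced the rate $\Delta_m+(\varepsilon\sqrt L)^\theta$ without proof. Liautaud, Gaillard and Wintenberger [3] have since given high-probability bounds for $q=2$ and i.i.d. designs that adapt to unknown $\sigma$.

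**Fixed noise level.** The rates $\varepsilon^\alpha$ for $\kappa>0$ and $(\varepsilon\sqrt L)^\theta$ for $\kappa<0$ are classical [4, 5, 6]; see [7] for a survey. On the line $\kappa=0$, the standard $L_q$ upper bounds contain a further power of $L$, for example $L^{1/q}$ in [6]. Critical cases for Besov-norm losses in the sequence model, where the fine index affects the logarithm, were treated in [8].

**Sequential designs.** Castro, Willett and Nowak [9] showed that sequential sampling does not improve the $L_2$ rate over Hölder balls. For one-dimensional Besov balls, $q=\infty$ and fixed $\sigma$, Bull [10] proved the sequential lower bound $m^{-\theta/2}$. It matches the known upper bounds only up to logarithmic factors.

### 1.3 Results

For $0<\varepsilon\le1$ define $\rho^\bullet$ by the following table. Put $\rho^\bullet=0$ if $\varepsilon=0$, and $\rho^\bullet=1$ if $\varepsilon>1$.

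| Case | $\rho^{\rm fix}$ | $\rho^{\rm seq}$ |
|---|---|---|
| dense: $\kappa>0$ | $\varepsilon^\alpha$ | $\varepsilon^\alpha$ |
| sparse: $\kappa<0$ | $(\varepsilon\sqrt L)^\theta$ | $\varepsilon^\theta$ |
| critical: $\kappa=0$, $q<\infty$, $\tau<p$ | $(\varepsilon\sqrt L)^\alpha$ | $\varepsilon^\alpha$ |
| critical: $\kappa=0$, $q<\infty$, $\tau\ge p$ | $(\varepsilon\sqrt L)^\alpha L^{(1-p/\tau)/q}$ | $(\varepsilon\sqrt{\log L})^\alpha L^{(1-p/\tau)/q}$ |
| $p=q=\infty$ | $(\varepsilon\sqrt L)^\alpha$ | $(\varepsilon\sqrt L)^\alpha$ |

Set
$$\Phi^\bullet(u)=\min\big\{1,\ \Delta_m+\rho^\bullet+(\varepsilon\sqrt u)^\theta\big\}.$$

**Theorem 1.** Let $m\ge1$, $\sigma\ge0$ and $\bullet\in\{\mathrm{fix},\mathrm{seq}\}$.

**(a)** There is a single method of type $\bullet$ such that, for all $f\in\mathcal B$ and all $u\ge1$,
$$\mathbb P_f\big(\|f-\hat f\|_q>C\Phi^\bullet(u)\big)\le e^{-u}.$$
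The fixed design can be taken to be a deterministic grid.

**(b)** For every method of type $\bullet$ and every $u\ge2$, there is $f\in\mathcal B$ with
$$\mathbb P_f\big(\|f-\hat f\|_q\ge c\,\Phi^\bullet(u)\big)>e^{-u}.$$

**(c)** $R^\bullet\asymp\min\{1,\Delta_m+\rho^\bullet\}$.

At a prescribed confidence level, the fixed-design rate can be attained without knowing the class.

**Theorem 2.** Let $r\ge2$ and $n\ge0$ be integers, $m=(r2^n)^d$ and $0<\varepsilon\le1$. There are grid estimators $\hat f_u$, $u\ge0$, whose only tuning parameters are $r,\sigma,u$, with the following property. For all parameters with $d/p<s<r$ and $q>2$, all $f\in\mathcal B$ and all $u\ge1$,
$$\|f-\hat f_u\|_q\le C\big(\Delta_m+\rho^{\rm fix}+(\varepsilon\sqrt u)^\theta\big)$$
with probability at least $1-e^{-u}$. For $q\le2$ the same holds with $\hat f_0$ in place of $\hat f_u$.

To my knowledge, the following are new.

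1. **Exact sequential rates.** In the sparse and critical cases, sequential sampling beats every fixed design. For example, for $H^s$, sup-norm loss and $\sigma=1$, the risk drops from $(\log m/m)^{(2s-d)/(4s)}$ to $m^{-(2s-d)/(4s)}$. The logarithmic gap in [10] is closed, and an unavoidable iterated logarithm appears on the critical line exactly when $\tau\ge p$.

2. **Exact dependence on the confidence level.** Theorem 1 gives the minimax quantiles in the sense of [11]. In the dense case, for $0<\varepsilon\le1$ and $t\ge1$, it replaces the right side of (1) by
$$\exp\big(-t^{2/\theta}\varepsilon^{-2(1-\alpha/\theta)}\big).$$
Here $2/\theta\ge2$, and the bound tends to zero with $\varepsilon$ even for fixed $t$.

3. **The full fixed-design range, uniformly in $\sigma$.** The restriction $\kappa>0$ in [1] is removed. The formula announced there is false in the critical case with $\tau>p$, and is proved in all remaining cases. For fixed $\sigma$ and $\kappa\ne0$, the fixed-design rates in expectation are the classical ones.

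**Borrowed ideas.** Multiscale least squares follows [1], here in an orthogonal form like Alpert's multiwavelets. Rank-dependent thresholds come from false discovery rate estimation [12]. Repeated elimination comes from sequential sparse recovery [13]. Section 5 uses Lepski's method as in [14].

We use Gaussian isoperimetry and concentration [15] in two forms. If a set has standard Gaussian measure at least $1/2$, its $\sqrt{2u}$-neighbourhood has measure at least $1-e^{-u}$. An $\ell$-Lipschitz function of a standard Gaussian vector exceeds its mean by more than $\ell\sqrt{2u}$ with probability at most $e^{-u}$.

## 2. Multiscale preliminaries

For $0<\varepsilon\le1$ and $x\ge1$, define $\sigma_k$ and real numbers $k_*,K_x,K$ by
$$\sigma_k=\varepsilon2^{kd/2},\qquad 2^{-k_*(s+d/2)}=\varepsilon,\qquad 2^{-K_xs_2}=\varepsilon\sqrt x,\qquad K=K_1 .$$
Then $0\le k_*\le K\le CL$ and $\sigma_{k_*}=\varepsilon^\alpha$. For $p<\infty$ put
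$$\pi_k=(2^{-ks}/\sigma_k)^p=2^{-(k-k_*)p(s+d/2)},\qquad M_k=2^{kd}\pi_k=2^{(K-k)ps_2}.$$
If also $q<\infty$, then
$$\sigma_k^q\pi_k=\varepsilon^{\alpha q}\,2^{-(k-k_*)pq\kappa/2}.\tag{2}$$
In the critical case, $\theta=\alpha=1-p/q$.

### The grid

Fix an integer $r\ge2$ with $r>s$. Changing $m$ by a bounded factor changes $\Phi^\bullet$ by a bounded factor. If $m$ is bounded or $\varepsilon\ge c$, the zero estimator suffices. For the upper bounds we may therefore assume $m=(r2^n)^d$ and $\varepsilon\le1$, and allow $C_*m$ queries for a constant $C_*$.

Take as grid the midpoints of the partition of $\Omega$ into $m$ equal cubes. Let $\langle g,h\rangle$ be the average of $gh$ over the grid. Let $\mathcal D_k$ be the half-open dyadic cubes of side $2^{-k}$. Let $V_k$ consist of the functions that are polynomials of degree $<r$ in each variable on each $I\in\mathcal D_k$.

For $k\le n$, $g\in V_k$ and $I\in\mathcal D_k$,
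$$\|g\|_{L_\infty(I)}^2\le C\cdot\big(\text{average of }g^2\text{ over the grid points in }I\big).\tag{3}$$
Indeed, after rescaling $I$, the discrete Gram matrices are positive definite, and they converge to the Lebesgue Gram matrix as $n-k\to\infty$.

Let $P_k$ be the $\langle\cdot,\cdot\rangle$-orthogonal projection onto $V_k$. For $1\le k\le n$, the space $V_k\ominus V_{k-1}$ splits over the cubes of $\mathcal D_{k-1}$. Choose an orthogonal basis $(\psi_\lambda)_{\lambda\in\nabla_k}$ of it, with $\langle\psi_\lambda,\psi_\lambda\rangle=2^{-kd}$ and $\psi_\lambda$ supported in one cube $I_\lambda\in\mathcal D_{k-1}$. For $k=0$ take an orthonormal basis of $V_0$.

The number $N_k=|\nabla_k|$ satisfies $2^{kd}\le N_k\le C2^{kd}$, and $\|\psi_\lambda\|_\infty\le C$ by (3). Hence, for $w\in\mathbb R^{\nabla_k}$,
$$[w]:=\sum_\lambda|w_\lambda\psi_\lambda|\qquad\text{satisfies}\qquad \|[w]\|_v\le C2^{-kd/v}\|w\|_v .\tag{4}$$
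Norms of vectors are always unweighted.

Put $\beta_\lambda=2^{kd}\langle f,\psi_\lambda\rangle$ and $\beta_k=(\beta_\lambda)_{\lambda\in\nabla_k}$, so that $P_nf=\sum\beta_\lambda\psi_\lambda$. Querying the grid once gives
$$z_\lambda=2^{kd}\langle y,\psi_\lambda\rangle=\beta_\lambda+\sigma_k\xi_\lambda ,$$
where the $\xi_\lambda$ are i.i.d. $N(0,1)$ by orthogonality.

**Lemma 3.** If $f\in\mathcal B$, then $\|f-P_nf\|_q\le C\Delta_m$, and
$$\|\beta_k\|_p\le b_k2^{-k(s-d/p)}\qquad\text{with }\|(b_k)\|_\tau\le C .$$

*Proof.* By the Whitney–Jackson inequality [16], there are $S_l\in V_l$ with $\|f-S_l\|_p\le2^{-ls}a_l$ and $\|(a_l)\|_\tau\le C$. Equivalence of polynomial norms gives, for $l\ge k$,
$$\Big\|\big(\|S_{l+1}-S_l\|_{L_\infty(I)}\big)_{I\in\mathcal D_k}\Big\|_p\le C2^{-l(s-d/p)}(a_l+a_{l+1}).$$
In particular $S_l\to f$ uniformly. Put $e_I=\|f-S_k\|_{L_\infty(I)}$ for $I\in\mathcal D_k$, and $\nu=\min(1,p)$. Summing over $l$,
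$$\big(2^{k(s-d/p)}\|(e_I)_{I\in\mathcal D_k}\|_p\big)^\nu\le C\sum_{l\ge k}2^{-(l-k)(s-d/p)\nu}a_l^\nu .$$
Convolution with a geometric sequence is bounded on $\ell_{\tau/\nu}$. So the numbers $2^{k(s-d/p)}\|(e_I)_{I\in\mathcal D_k}\|_p$ have $\ell_\tau$ quasi-norm at most $C$.

For $k\ge1$ we have $\psi_\lambda\perp S_{k-1}$, so $|\beta_\lambda|\le Ce_{I_\lambda}$. For $k=0$ we have $|\beta_\lambda|\le\|f\|_\infty\le C$. Finally, (3) gives $\|f-P_nf\|_{L_\infty(I)}\le Ce_I$ for $I\in\mathcal D_n$. Thus
$$\|f-P_nf\|_q\le C2^{-nd/q}\|(e_I)_{I\in\mathcal D_n}\|_q\le C\Delta_m.\qquad\blacksquare$$

This settles the upper bounds when $\sigma=0$. For $\sigma>0$ we record three consequences. If $p\le v<\infty$ and $x>0$, then
$$\sum_{\lambda\in\nabla_k}\min(|\beta_\lambda|,x\sigma_k)^v\le x^{v-p}\sigma_k^vM_kb_k^p,\qquad \#\{\lambda\in\nabla_k:|\beta_\lambda|>\sigma_k\}\le M_kb_k^p .\tag{5}$$
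If $q\ge\max(p,2)$, then
$$\sum_{k>K_x}2^{-kd/q}\|\beta_k\|_q\le C\sum_{k>K_x}2^{-ks_q}\le C(\varepsilon\sqrt x)^\theta.\tag{6}$$
If $p<\infty$, Hölder's inequality gives
$$\sum_{k\le K}b_k^p\le CL^{(1-p/\tau)_+}.\tag{7}$$

On the critical line, the triangle inequality over levels loses logarithms. We use the following lemma instead.

**Lemma 4.** In the critical case, let $x\ge1$. Let $w_k\in\mathbb R^{\nabla_k}$ be possibly random vectors with
$$\mathbb E\|w_k\|_v^v\le x^{v-p}\sigma_k^vM_kh_k\qquad\text{for }v=q-1\text{ and }v=q+1 .$$
Then $\mathbb E\big\|\sum_k[w_k]\big\|_q\le C(x\varepsilon)^\alpha\big(\sum_kh_k\big)^{1/q}$.

*Proof.* Put $a_k=x\sigma_k$, and define $H\ge0$ pointwise by
$$H^q=\sum_k\sum_{v=q\pm1}a_k^{q-v}[w_k]^v .$$
Where $H>0$,
$$[w_k]\le H\min\big\{(a_k/H)^{1/(q+1)},\ (H/a_k)^{1/(q-1)}\big\}.$$
Since $a_k$ grows geometrically, $\sum_k[w_k]\le CH$. By (4) and (2),
$$\mathbb E\int H^q\le C\sum_kx^{q-p}\sigma_k^q\pi_kh_k=C(x\varepsilon)^{\alpha q}\sum_kh_k.\qquad\blacksquare$$

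## 3. Fixed design: proof of Theorem 2

For a vector $w$, let $w_1^*\ge w_2^*\ge\cdots$ be its absolute values in decreasing order. We have
$$(w+w')^*_i\le w^*_{\lceil i/2\rceil}+(w')^*_{\lceil i/2\rceil}.\tag{8}$$

**Lemma 5.** Let $t_1\ge\dots\ge t_N\ge0$, and suppose that $(z-\beta)^*_i\le t_i$ for all $i$. Form $\hat\beta$ by keeping the entry of $z$ of rank $i$ if $z_i^*>2t_{\lceil i/2\rceil}$, and setting it to zero otherwise. Then
$$(\hat\beta-\beta)^*_i\le3\min\{\beta^*_{\lceil i/4\rceil},\,t_{\lceil i/4\rceil}\}.$$

*Proof.* If the entry of rank $i$ is kept, (8) gives $z_i^*\le\beta^*_{\lceil i/2\rceil}+z_i^*/2$. Hence $\hat\beta^*_i\le2\beta^*_{\lceil i/2\rceil}$ for all $i$. By construction, $(z-\hat\beta)^*_i\le2t_{\lceil i/2\rceil}$. Apply (8) to $\hat\beta+(-\beta)$ and to $(\hat\beta-z)+(z-\beta)$. ∎

Define $\hat f_u=\sum\hat\beta_\lambda\psi_\lambda$ by applying this rule at each level $k\le n$ with the sequence $\sigma_kt_{k,i}$, where
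$$t_{k,i}=4\sqrt{\log(eN_k/i)}+\sqrt{2u/i}.$$
Let $\mathcal G_u$ be the set of noise vectors with $\xi^*_{k,i}\le t_{k,i}$ for all $k,i$. Since $i\log(eN/i)\ge\log(eN)$ for $1\le i\le N$,
$$\mathbb P(\xi^*_{k,i}>t_{k,i})\le\binom{N_k}{i}e^{-it_{k,i}^2/2}\le e^{-u}(eN_k/i)^{-7i}\le e^{-u}(eN_k)^{-7}.$$
Summing gives $\mathbb P(\mathcal G_u^c)\le e^{-u}/2$. Put
$$X_{k,v}=\Big\|\big(\min\{\beta^*_{k,i},\sigma_k\sqrt{\log(eN_k/i)}\}\big)_i\Big\|_v,\qquad Y_k=\Big\|\big(\min\{\beta^*_{k,i},\sigma_k\sqrt{u/i}\}\big)_i\Big\|_q .$$
On $\mathcal G_u$, Lemma 5 lets us write $\hat\beta_k-\beta_k=w_k+w_k'$, where $\|w_k\|_v\le CX_{k,v}$ for all $v\ge1$ and $\|w'_k\|_q\le CY_k$.

### Step 1: $\|\sum_k[w_k]\|_q\le C\rho^{\rm fix}$

For finite $q$ we have $2^{-kd/q}X_{k,q}\le C\sigma_k$. So the levels $k\le k_*$ contribute at most $C\varepsilon^\alpha$.

For $k>k_*$ and $p\le v<\infty$, split the ranks at $i=\pi_k^2N_k$. For the larger ranks use (5) with $x^2=\log(e/\pi_k^2)$. For the smaller ranks use $\int_0^{\pi_k^2}\log^{v/2}(e/t)\,dt\le C\pi_k^{3/2}$. This gives
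$$X_{k,v}^v\le C\sigma_k^vM_k\big((1+k-k_*)^{(v-p)/2}b_k^p+\pi_k^{1/2}\big).\tag{9}$$

*Dense case.* Here $q<\infty$. If $p>q$, Hölder's inequality gives the coefficient bound of Lemma 3 with $p$ replaced by $q$, so we may assume $p\le q$. By (2) and (9), $\sum_k2^{-kd/q}X_{k,q}\le C\varepsilon^\alpha$.

*Critical case.* By (6), the levels $k>K_L$ contribute at most $C(\varepsilon\sqrt L)^\alpha$. For $k_*<k\le K_L$, apply Lemma 4 with $x=\sqrt L$ and $h_k=C(b_k^p+\pi_k^{1/2})$, and then use (7).

*Sparse case, and $p=q=\infty$.* Read $p/q$ as $0$ when $q=\infty$. The levels $k>K_L$ are again covered by (6). For $k\le K_L$,
$$2^{-kd/q}X_{k,q}\le C2^{-kd/q}\|\beta_k\|_p^{p/q}(\sigma_k\sqrt L)^{1-p/q}\le C2^{-ks_q}\,2^{(k-K_L)s_2(1-p/q)}.$$
The number $s_2(1-p/q)-s_q$ equals $-p\kappa/2>0$ if $q<\infty$, and $d/2$ if $q=\infty$. So the sum over $k\le K_L$ is at most $C2^{-K_Ls_q}=C(\varepsilon\sqrt L)^\theta$.

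### Step 2: the confidence term for $q>2$

Here $0<\theta<1$, and
$$\frac{1-\theta}p+\frac\theta2-\frac1q=\frac{s(1-\theta)}d>0 .$$
Choose $\gamma>0$ so small that both numbers $\vartheta=\theta\pm\gamma$ lie in $(0,1)$ and satisfy $(1-\vartheta)/p+\vartheta/2>1/q$.

Use $\beta^*_{k,i}\le C2^{-k(s-d/p)}i^{-1/p}$ and $\min(a,b)\le a^{1-\vartheta}b^\vartheta$. The resulting power of $i$ belongs to $\ell_q$, so
$$2^{-kd/q}Y_k\le C(\varepsilon\sqrt u)^\theta\min_{\pm}\big(\varepsilon\sqrt u\,2^{ks_2}\big)^{\pm\gamma}.$$
The sum over $k$ is at most $C(\varepsilon\sqrt u)^\theta$. Together with Step 1 and Lemma 3, this proves Theorem 2 for $q>2$.

### Step 3: $q\le2$

Since $\mathbb P(\mathcal G_0)\ge1/2$, with probability at least $1-e^{-u}$ we can write $\xi=\xi'+h$ with $\xi'\in\mathcal G_0$ and $\|h\|_2\le\sqrt{2u}$. Apply Lemma 5 with signal $\beta_k+\sigma_kh_k$, and then (8). The coefficients of $\hat f_0$ satisfy
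$$\|\hat\beta_k-\beta_k\|_2\le C(X_{k,2}+\sigma_k\|h_k\|_2).$$
The exponent $2$ is always in the dense case. By (3), orthogonality and Step 1,
$$\|\hat f_0-P_nf\|_q^2\le\|\hat f_0-P_nf\|_2^2\le C\sum_k2^{-kd}\|\hat\beta_k-\beta_k\|_2^2\le C(\varepsilon^{2\alpha}+\varepsilon^2u).$$
Lemma 3 completes the proof. ∎

## 4. Sequential design: the upper bound

Only the sparse and critical cases need a new method. Thus $p<\infty$ and $q>p+2$. Put
$$\mathcal K=\{k\le n:\ k_*<k\le K\},\qquad T_k=\lceil32\log(1/\pi_k)\rceil .$$

### 4.1 The method

For $\lambda\in\nabla_k$, querying the grid points of $I_\lambda$ again gives an independent copy of $z_\lambda$. This costs $2^dm2^{-kd}$ queries, and we use fresh queries for every such copy. Let $\bar z_\lambda^t=\beta_\lambda+\sigma_k\bar\xi_\lambda^t$ be the mean of the first $t$ copies.

**The test with parameter $\Lambda\ge1$.** For $t=1,\dots,T_k$, obtain the $t$-th copy. If $|\bar z^t_\lambda|\le(1+\Lambda)\sigma_k$, stop and return $0$. If the test never stops in this way, $\lambda$ *survives*, and we return $\bar z_\lambda^{T_k}$.

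Call $\lambda$ *small* if $|\beta_\lambda|\le\sigma_k$, and *large* otherwise. Then
$$\mathbb P(\text{a given small }\lambda\text{ passes step }t)\le e^{-t\Lambda^2/2},\qquad \mathbb P\big(\max_t|\bar\xi^t_\lambda|>x\big)\le\sum_{t\ge1}e^{-tx^2/2}.\tag{10}$$

The method has three stages.

1. Query the grid once. Put $\hat\beta_\lambda=z_\lambda$ at the levels $k\le k_*$.
2. Choose weights $\mu_k>0$ with $\sum_{k\in\mathcal K}\mu_k\le1$, and put $\Lambda_k=\sqrt{2\log(e/\mu_k)}$.
3. For $k\in\mathcal K$ and $\lambda\in\nabla_k$, let $\hat\beta_\lambda$ be the output of the test with parameter $\Lambda_k$. The first copy is the one from stage 1, so it costs nothing more.

The weights are chosen as follows.

- *Sparse case:* $\mu_k=\frac12(K-k+1)^{-2}$.
- *Critical case, $\tau\ge p$:* $\mu_k=1/|\mathcal K|$.
- *Critical case, $\tau<p$:* run a pilot experiment with entirely fresh queries. Select each $\lambda\in\nabla_k$, $k\in\mathcal K$, independently with probability $\eta_k=(K-k+1)^{-2}$, and test it with $\Lambda=1$. If $H_k$ indices survive at level $k$, put
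$$\hat g_k=\frac{1+H_k}{\eta_kM_k},\qquad W=\sum_{k\in\mathcal K}\hat g_k,\qquad\mu_k=\frac{\hat g_k}W .$$

For $u\ge1$ define
$$\tilde f_u=\sum_{k\le\min(n,K_u)}\ \sum_{\lambda\in\nabla_k}\hat\beta_\lambda\psi_\lambda .$$
The queries do not depend on $u$.

### 4.2 The number of queries

Condition on the weights. By (10), a small index needs on average at most $\sum_{t\ge1}(\mu_k/e)^t\le\mu_k$ extra copies. By (5), there are at most $M_kb_k^p$ large indices at level $k$. So the expected cost of stage 3 is at most
$$Cm\sum_{k\in\mathcal K}(\mu_k+T_k\pi_kb_k^p)\le Cm .$$
The same calculation, with $\eta_k$ in place of $\mu_k$, bounds the expected cost of the pilot.

Within either stage, the costs of different indices are independent. Each is at most $CmT_k2^{-kd}\le Cm2^{-k_*d}$. By Chernoff's bound, a sum of independent variables in $[0,h]$ with total mean at most $\mu$ exceeds $3\mu$ with probability at most $e^{-\mu/h}$. Hence, for a suitable $C_*$,
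$$\mathbb P(\text{total cost}>C_*m)\le2e^{-u_0},\qquad u_0=c2^{k_*d}=c\,\varepsilon^{-2d/(2s+d)}.\tag{11}$$
The actual method stops if it would exceed $C_*m$ queries, and then sets all $\tilde f_u=0$. We analyse the uninterrupted method and add (11) at the end.

### 4.3 The error

Regard the noise variables of all potential copies in stages 1 and 3 as generated in advance. They form a standard Gaussian array. Define
$$R_\lambda=\begin{cases}|\xi_\lambda|,&k\le k_*,\\ \max_{t\le T_k}|\bar\xi_\lambda^t|,&k\in\mathcal K,\ \lambda\text{ large},\\ (2|\bar\xi_\lambda^{T_k}|-1)_+,&k\in\mathcal K,\ \lambda\text{ small}.\end{cases}$$
Put $B_\lambda=\min(|\beta_\lambda|,2\Lambda_k\sigma_k)$ for $k\in\mathcal K$, and $B_\lambda=0$ for $k\le k_*$. Then
$$|\hat\beta_\lambda-\beta_\lambda|\le B_\lambda+\sigma_kR_\lambda .$$
Indeed, a large index that is stopped has $|\beta_\lambda|\le2\Lambda_k\sigma_k+\sigma_kR_\lambda$. A small index that survives has $|\bar\xi_\lambda^{T_k}|>1$, so $|\bar\xi_\lambda^{T_k}|\le R_\lambda$. The other cases are immediate.

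Fix a finite $v\ge\max(1,p)$. For large $\lambda$, (10) gives $\mathbb ER_\lambda^v\le C$. For small $\lambda$, we have $\mathbb P(R_\lambda>0)\le e^{-T_k/8}\le\pi_k^4$, so $\mathbb ER_\lambda^v\le C\pi_k^2$ by Cauchy–Schwarz. With (5), for $k\in\mathcal K$,
$$\mathbb E\|\sigma_kR_k\|_v^v\le C\sigma_k^vM_k(b_k^p+\pi_k),\qquad\|B_k\|_v^v\le C\Lambda_k^{v-p}\sigma_k^vM_kb_k^p.\tag{12}$$

Let
$$F_u=\Big\|\sum_{k\le\min(n,K_u)}[\sigma_kR_k]\Big\|_q,\qquad G=\Big\|\sum_{k\in\mathcal K}[B_k]\Big\|_q .$$
Each $R_\lambda$ is a $2$-Lipschitz function of its own block of the Gaussian array. Since $q>2$, (4) shows that $F_u$ has Lipschitz constant at most
$$C\sum_{k\le K_u}2^{-kd/q}\sigma_k\le C(\varepsilon\sqrt u)^\theta/\sqrt u .$$
Also $F_u\le F_1$. By Gaussian concentration, Lemma 3 and (6), with probability at least $1-e^{-u}$,
$$\|f-\tilde f_u\|_q\le C\Delta_m+C(\varepsilon\sqrt u)^\theta+\mathbb EF_1+G .\tag{13}$$

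The levels $k\le k_*$ contribute at most $C\varepsilon^\alpha$ to $\mathbb EF_1$ if $q<\infty$. If $q=\infty$, they contribute at most $C\varepsilon^\alpha\sqrt L\le C\varepsilon^\theta$, because then $\theta<\alpha$. It remains to treat the levels in $\mathcal K$.

**Sparse case.** Take $v=q$ if $q<\infty$, and take $v$ finite and sufficiently large if $q=\infty$. Then $\gamma=d/2-d/q-ps_2/v$ is positive; for finite $q$ it equals $-p\kappa/2$. By (4), (12) and $\|\cdot\|_{\ell_q}\le\|\cdot\|_{\ell_v}$, level $k$ contributes to $\mathbb EF_1+G$ at most
$$C\Lambda_k2^{-kd/q}\sigma_kM_k^{1/v}=C\varepsilon^\theta\Lambda_k2^{-\gamma(K-k)}.$$
Since $\Lambda_k^2\le C\log(K-k+2)$, the sum is at most $C\varepsilon^\theta$.

**Critical case.** Lemma 4 with $x=1$, together with (12) and (7), gives
$$\mathbb EF_1\le C\varepsilon^\alpha L^{(1-p/\tau)_+/q}\le C\rho^{\rm seq}.$$
If $\tau\ge p$, then $\Lambda_k^2\le C\log L$. Lemma 4 with $x=\sqrt{\log L}$ gives $G\le C\rho^{\rm seq}$.

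Now let $\tau<p$, and put
$$g_k=M_k^{-1}\#\{\lambda\in\nabla_k:|\beta_\lambda|>4\sigma_k\}\le b_k^p .$$
By (10), a selected index with $|\beta_\lambda|>4\sigma_k$ survives the pilot with probability at least $1/2$. A selected small index survives with probability at most $\pi_k^2$. Therefore
$$\tfrac12\eta_kM_kg_k\le\mathbb EH_k\le C\eta_kM_k(b_k^p+\pi_k).$$
Since $\sum_k(\eta_kM_k)^{-1}\le C$ and $\sum_kb_k^p\le C$, we get $\mathbb EW\le C$. As $H_k$ is a sum of independent Bernoulli variables,
$$\mathbb E\frac1{1+H_k}=\int_0^1\mathbb E\,t^{H_k}\,dt\le\int_0^1e^{-(1-t)\mathbb EH_k}\,dt\le\frac1{\mathbb EH_k}.$$
Thus $\mathbb E[g_k^2/\hat g_k]\le2g_k$, and $Z=W+\sum_kg_k^2/\hat g_k$ has mean at most $C$.

With probability at least $1-e^{-u}$ we have $Z\le Ce^u$. On this event, whenever $g_k>0$, we have $1/\mu_k\le Z^2/g_k^2$, and so
$$\Lambda_k^2\le C\big(u+\log(e+1/g_k)\big).$$
The logarithmic term matters only for the $g_kM_k$ indices with $|\beta_\lambda|>4\sigma_k$. For all other indices, $B_\lambda\le\min(|\beta_\lambda|,4\sigma_k)$. Hence (5) gives, for $v=q\pm1$,
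$$\|B_k\|_v^v\le C\sigma_k^vM_k\big(u^{(v-p)/2}b_k^p+g_k\log^{v/2}(e+1/g_k)\big)\le Cu^{(v-p)/2}\sigma_k^vM_kb_k^\tau .$$
The last step uses $g\log^{v/2}(e+1/g)\le Cg^{\tau/p}$ for bounded $g$, where the left side is $0$ at $g=0$. Lemma 4 with $x=\sqrt u$ now gives $G\le C(\varepsilon\sqrt u)^\alpha$.

**Conclusion.** Combining these bounds with (11) and (13), for $1\le u\le u_0$,
$$\mathbb P\Big(\|f-\tilde f_u\|_q>C\big(\Delta_m+\rho^{\rm seq}+(\varepsilon\sqrt u)^\theta\big)\Big)\le4e^{-u}.\tag{14}$$
For $u>u_0$ we have $\rho^{\rm fix}\le\varepsilon^\theta L^C\le C(\varepsilon\sqrt u)^\theta$. For these $u$, redefine $\tilde f_u$ to be the estimator $\hat f_u$ of Theorem 2, computed from stage 1. Then (14) holds for all $u\ge1$.

## 5. One method for all confidence levels

Fix a design type and write $\Phi=\Phi^\bullet$. Sections 3 and 4 provide estimators $f^{(j)}$, $j=1,2,\dots$, all computed from the same data. Replace $f^{(j)}$ by $0$ whenever $\Phi(j)=1$, which holds for all large $j$ because $\sigma>0$. Then
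$$\mathbb P\big(\|f-f^{(j)}\|_q>C_0\Phi(j)\big)\le4e^{-j}\qquad\text{for all }f\in\mathcal B .$$
Let $\hat\jmath$ be the least $j$ such that $\|f^{(j)}-f^{(l)}\|_q\le2C_0\Phi(l)$ for all $l\ge j$. Output $\hat f=f^{(\hat\jmath)}$.

Outside an event of probability $7e^{-j}$, the error bounds hold for all $l\ge j$. Then $\hat\jmath\le j$, so $\|f-\hat f\|_q\le3C_0\Phi(j)$. Take $j=\lceil u\rceil+2$. Since $7e^{-2}<1$ and $\Phi(u+3)\le2\Phi(u)$, Theorem 1(a) follows.

Since $\Phi(u)\le\sqrt u\,\Phi(1)$ and $\Phi(1)\asymp\min\{1,\Delta_m+\rho^\bullet\}$, integrating the tail proves the upper bound in (c). ∎

## 6. Lower bounds

Now $m$ is arbitrary, and the method is sequential unless stated otherwise. It suffices to treat the three terms of $\Phi^\bullet(u)$ separately. For $\Delta_m$ and $\rho^\bullet$ we obtain probability at least $1/4>e^{-2}$. Let $\nu_I$ be the number of queries in the cube $I$.

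Take a compactly supported orthonormal wavelet $\psi\in C^{\lfloor s\rfloor+1}(\mathbb R)$ [17], with support in $[0,2^l]$. Let $\phi$ be the multiple of $\prod_i\psi(2^lx_i)$ with $\|\phi\|_\infty=1$. For $I=2^{-k}(j+[0,1)^d)$ put $\phi_I(x)=\phi(2^kx-j)$. These functions vanish outside their cubes and are pairwise orthogonal. For finite sums,
$$\Big\|\sum_Ia_I\phi_I\Big\|_{B^s_\tau(L_p)}\le C\Big\|\big(2^{k(s-d/p)}\|(a_I)_{I\in\mathcal D_k}\|_p\big)_k\Big\|_\tau .\tag{15}$$
Indeed, the level-$k$ part has modulus of smoothness at most $C\min\{1,2^kt\}^{\lfloor s\rfloor+1}2^{-kd/p}\|(a_I)\|_p$, and one sums by geometric convolution as in Lemma 3.

Put $\Gamma_I(g)=\int g\phi_I\big/\int\phi_I^2$. Then
$$\big\|\big(|I|^{1/q}\Gamma_I(g)\big)_I\big\|_q\le C\|g\|_q .\tag{16}$$
For $I$ ranging over one level, this holds for all $q\ge1$ by Hölder's inequality. For $I$ ranging over all levels, it holds for $q\ge2$, by interpolation between Bessel's inequality and the case $q=\infty$.

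### 6.1 Two hypotheses

For $g\in\mathcal B$, at least one of $f=0$ and $f=g$ gives error at least $\|g\|_q/2$ with probability at least
$$\max\big\{\tfrac12(1-\mathrm{TV}),\ \tfrac14e^{-\mathrm{KL}}\big\}$$
[18, Theorem 2.2]. Here TV and KL compare the two laws of the data. By the chain rule,
$$\mathrm{KL}(\mathbb P_0,\mathbb P_g)=\frac1{2\sigma^2}\,\mathbb E_0\sum_ig(x_i)^2 .$$

Given $k$, choose $I\in\mathcal D_k$ with $\mathbb E_0\nu_I\le m2^{-kd}$. Let $g=c2^{-k(s-d/p)}\phi_I\in\mathcal B$, with $c\le1/2$. Then
$$\|g\|_q\asymp2^{-ks_q},\qquad\mathrm{TV}\le\mathbb P_0(\nu_I\ge1)\le m2^{-kd},\qquad\mathrm{KL}\le\frac{2^{-2ks_2}}{8\varepsilon^2}.$$

The least $k$ with $2^{kd}\ge2m$ gives the term $\Delta_m$ when $p\le q$, for every $\sigma\ge0$.

For $\sigma>0$ and $q\ge2$, take the least $k\ge0$ with $2^{-ks_2}\le\varepsilon\sqrt u$. For $q<2$, take instead the constant function $g=\frac12\min\{1,\varepsilon\sqrt u\}$. In both cases $\mathrm{KL}\le u/8$. So the error is at least $c\min\{1,(\varepsilon\sqrt u)^\theta\}$ with probability at least $\frac14e^{-u/8}>e^{-u}$.

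This also settles the case in which $\varepsilon$ is bounded below. When treating $\rho^\bullet$, we may therefore assume that $\varepsilon>0$ is small. Below, $o(1)$ refers to $\varepsilon\to0$, uniformly in $m$ and in the method.

### 6.2 A hypercube

Let $N=2^{kd}$ and $a=c2^{-ks}$ with $c\le1$. Choose $S\subset\mathcal D_k$ uniformly at random, and let $f=a\sum_{I\in S}\phi_I$, which lies in $\mathcal B$ for small $c$. Put $\hat S=\{I:\Gamma_I(\hat f)>a/2\}$. If $\hat S\ne S$, then (16) gives
$$\|f-\hat f\|_q\ge ca\,(|S\triangle\hat S|/N)^{1/q}.$$
The likelihood factorizes over the cubes. So the events $\{I\in S\}$ are independent given the data and the seed.

First take the least $k$ with $N\ge2m$. At least $N/2$ cubes are never queried, and their labels remain fair coins. Hence $|S\triangle\hat S|\ge N/4$ with probability at least $1/2$. This gives $\Delta_m$ when $p>q$, for every $\sigma\ge0$.

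Next let $A\ge1$, and take the least $k\ge0$ with $2^{-k(2s+d)}\le\varepsilon^2A$. Put $U_I=\sum_ia^2\phi_I(x_i)^2/\sigma^2$, so that $\sum_IU_I\le NA$. The posterior log-odds $\ell_I$ of $\{I\in S\}$ equals $\pm U_I/2$ plus a martingale sum with second moment $\mathbb EU_I$. Therefore
$$\mathbb E\,\frac1N\sum_I|\ell_I|\le\frac A2+\sqrt A\le\frac{3A}2 .$$
With probability at least $1/2$, at least $N/2$ cubes thus have $|\ell_I|\le6A$. Given the data, these cubes are mislabelled independently, each with probability at least $e^{-6A}/2$. A binomial variable is at least the integer part of its mean with probability at least $1/2$. So
$$\mathbb P\big(|S\triangle\hat S|\ge\lfloor Ne^{-6A}/4\rfloor\big)\ge\tfrac14 .$$

Taking $A=1$ gives the lower bound $c\varepsilon^\alpha$. If $q=\infty$, take $A=c'L$ with $c'$ so small that $Ne^{-6A}\to\infty$. This gives $c(\varepsilon\sqrt L)^\alpha$.

The dense case and the case $p=q=\infty$ are now complete. Section 6.1 already gives $\rho^{\rm seq}$ in the sparse case and in the critical case with $\tau<p$.

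### 6.3 Searching for a bump of unknown scale

Let $\mathcal J$ be a set of $J$ levels, and let $A\ge1$. For $I\in\mathcal D_k$ put $a_I=a_k=\frac14\sqrt A\,\sigma_k$. For a function $F$ of cubes, write
$$\operatorname{Av}F=\frac1J\sum_{k\in\mathcal J}2^{-kd}\sum_{I\in\mathcal D_k}F(I).$$

**Lemma 6.** Suppose that a method outputs a family $\hat S$ of cubes which always satisfies $\operatorname{Av}\mathbf 1\{I\in\hat S\}\le\eta$. Then, for every continuous $g$,
$$\operatorname{Av}\,\mathbb P_{g+a_I\phi_I}(I\in\hat S)\le\frac1{16}+\sqrt{\eta e^A}+\sqrt{6e^A/J}.$$
For a fixed design, the last term can be omitted.

*Proof.* Call a cube $I$ with level in $\mathcal J$ *heavy* if $\nu_I>16m|I|$. The maximal heavy cubes are disjoint. So the union $\mathcal H$ of all heavy cubes has measure at most $1/16$.

Let $Q_I$ be the law of a modified experiment. Its signal is $g$, and the bump $a_I\phi_I$ is added only to the first $\lfloor16m|I|\rfloor$ queries in $I$. Couple it with the experiment for $g+a_I\phi_I$, using the same seed and noise. The two runs coincide unless $I$ is heavy in the modified run. Thus
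$$\mathbb P_{g+a_I\phi_I}(I\in\hat S)\le Q_I(I\in\hat S)+Q_I(I\text{ is heavy}).\tag{17}$$

Let $v_{I,i}=a_I\phi_I(x_i)/\sigma$ if query $i$ receives the bump, and $v_{I,i}=0$ otherwise. This number is determined before $y_i$ is seen. With $\xi_i=(y_i-g(x_i))/\sigma$,
$$Z_I:=\frac{dQ_I}{d\mathbb P_g}=\mathcal E(v_I),\qquad\text{where}\quad\mathcal E(v)=\exp\sum_i\big(v_i\xi_i-\tfrac12v_i^2\big).$$
Every bounded predictable $v$ satisfies $\mathbb E_g\mathcal E(v)=1$.

If $I$ and $I'$ have levels $k\ge k'$, then on every run
$$\sum_i|v_{I,i}v_{I',i}|\le16m2^{-kd}a_ka_{k'}/\sigma^2=A2^{-(k-k')d/2}.$$
Since $Z_IZ_{I'}=\mathcal E(v_I+v_{I'})\exp\sum_iv_{I,i}v_{I',i}$, we obtain
$$\mathbb E_gZ_IZ_{I'}\le\exp\big(A2^{-|k-k'|d/2}\big)\le1+e^A2^{-|k-k'|/2}.\tag{18}$$
In particular $\mathbb E_gZ_I^2\le e^A$. By Cauchy–Schwarz, $\operatorname{Av}Q_I(I\in\hat S)\le\sqrt{\eta e^A}$.

Let $I_k(x)$ be the level-$k$ cube containing $x$, and put $\bar Z(x)=J^{-1}\sum_{k\in\mathcal J}Z_{I_k(x)}$. Under $\mathbb P_g$ it has mean $1$, and by (18) its variance is at most $6e^A/J$. Hence
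$$\operatorname{Av}Q_I(I\text{ is heavy})\le\int\mathbb E_g\big[\bar Z(x)\mathbf 1_{\mathcal H}(x)\big]\,dx\le\frac1{16}+\sqrt{6e^A/J}.$$
For a fixed design, heaviness depends only on the seed, so this average is at most $1/16$. Now use (17). ∎

**One bump and a fixed design.** Let $\kappa\le0$ and $A=c'L$ with $0<c'<d/s_2$. Take $\mathcal J=\{k\}$, where $k$ is the largest level with $\sqrt A\,\varepsilon2^{ks_2}\le c$. By (15), $a_I\phi_I\in\mathcal B$ for all $I\in\mathcal D_k$.

Let $\hat S$ consist of one cube maximizing $\Gamma_I(\hat f)$. Then $\eta=2^{-kd}$ and $\eta e^A=o(1)$. By Lemma 6 with $g=0$, some $f=a_I\phi_I$ has $\hat S\ne\{I\}$ with probability at least $1/2$. On that event, (16) gives
$$\|f-\hat f\|_q\ge ca_k2^{-kd/q}\asymp(\varepsilon\sqrt L)^\theta .$$
This is $\rho^{\rm fix}$ in the sparse case and in the critical case with $\tau<p$.

### 6.4 The critical case with $\tau\ge p$

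Let $\mathcal J$ be the set of integers in the middle third of $[k_*,K]$. Since $p<\infty$, we have $J\asymp L$. Choose
$$A=c'L\quad\text{for a fixed design},\qquad A=\tfrac12\log J\quad\text{for a sequential design}.$$
Put $\chi=c_0J^{-p/\tau}A^{-p/2}$, with $c_0$ small.

Form a random family $S$ by including each $I\in\mathcal D_k$, $k\in\mathcal J$, independently with probability $\chi\pi_k$. Its level-$k$ part $S_k$ has mean size $n_k=\chi M_k$. By the choice of $\mathcal J$, there is $\gamma>0$, independent of $c'$, such that for small $\varepsilon$
$$\chi\pi_k\le\varepsilon^\gamma,\qquad n_k\ge\varepsilon^{-\gamma}\qquad(k\in\mathcal J).$$
Fix $0<c'<\gamma$, and let $f_S=\sum_{I\in S}a_I\phi_I$.

Call $S$ *regular* if $n_k/2\le|S_k|\le2n_k$ for all $k\in\mathcal J$. By Chebyshev's inequality, $S$ is regular with probability $1-o(1)$. For regular $S$,
$$2^{k(s-d/p)}a_k|S_k|^{1/p}\le(2c_0)^{1/p}J^{-1/\tau},$$
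so $f_S\in\mathcal B$ by (15). By (2), the number
$$\Theta=2^{-kd}n_ka_k^q=4^{-q}\chi A^{q/2}\varepsilon^{\alpha q}$$
does not depend on $k$. Moreover,
$$(J\Theta)^{1/q}\asymp(\varepsilon\sqrt A)^\alpha J^{(1-p/\tau)/q}\asymp\rho^\bullet .$$

Let $S'_k=\{I\in\mathcal D_k:\Gamma_I(\hat f)>a_k/2\}$. Put $\hat S_k=S'_k$ if $|S'_k|\le(2+J)n_k$, and $\hat S_k=\emptyset$ otherwise. Lemma 6 applies to $\hat S=\bigcup_k\hat S_k$ with $\eta=(2+J)\varepsilon^\gamma$. For both design types, its bound is $1/16+o(1)$. Consider
$$T=\frac1J\sum_{k\in\mathcal J}\frac{|S_k\cap\hat S_k|}{n_k},\qquad\text{so that}\qquad\mathbb ET=\operatorname{Av}\,\mathbb P(I\in\hat S\mid I\in S).$$

Conditionally on $I\in S$, the family $S$ has the law of $\tilde S\cup\{I\}$, where $\tilde S$ is an unconditioned copy of $S$. We have $f_{\tilde S\cup\{I\}}=f_{\tilde S}+a_I\phi_I$ unless $I\in\tilde S$, an event of probability at most $\varepsilon^\gamma$. Apply Lemma 6 with $g=f_{\tilde S}$ and average over $\tilde S$. This gives $\mathbb ET\le1/16+o(1)$, and hence
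$$\mathbb P(T\ge1/4)\le1/4+o(1).\tag{19}$$

Suppose now that $S$ is regular and $\|f_S-\hat f\|_q^q\le c_1J\Theta$. By (16), applied over all levels,
$$\frac1J\sum_{k\in\mathcal J}\frac{|S_k\triangle S'_k|}{n_k}\le Cc_1\le\frac14$$
when $c_1$ is small. Then $|S'_k|\le(2+J)n_k$, so $\hat S_k=S_k'$ for all $k$. It follows that $T\ge\frac12-\frac14=\frac14$.

By (19), with probability at least $3/4-o(1)$ the family $S$ is regular and the error exceeds $(c_1J\Theta)^{1/q}$. Thus some $f_S\in\mathcal B$ has error at least $c\rho^\bullet$ with probability at least $1/2$.

This proves Theorem 1(b). Taking $u=2$ gives the lower bound in (c). ∎
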